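# On the induced Erdős–Pósa property for subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huynh and Kwon asked for which graphs $H$ the subdivisions of $H$ have the induced Erdős–Pósa property, in all graphs and in $C_4$-free graphs. We answer both questions for every connected triangle-free graph $H$ that contains a cycle. In $C_4$-free graphs, and in $K_{t,t}$-free graphs for each $t\ge2$, the property holds exactly when $H$ is a cycle or a cycle with one pendant vertex. In all graphs, this cycle must also have length $4$. We also prove two results for arbitrary $H$. If no single vertex meets all cycles of $H$, as for $H=K_4$, then the property fails even in graphs of arbitrarily large girth. Apart from forests, only finitely many graphs $H$ have the property in all graphs.

## 1. Introduction

Erdős and Pósa [4] proved that a graph without $k$ vertex-disjoint cycles can be made acyclic by deleting a number of vertices that depends only on $k$. This paper concerns the corresponding statement for induced subdivisions. We say that $H$-subdivisions have the *induced Erdős–Pósa property* in a class $\mathcal G$ if, for some function $f$ and all $k$, every graph in $\mathcal G$ has $k$ vertex-disjoint induced subdivisions of $H$, or at most $f(k)$ vertices hitting all of them. A graph is *$H$-free* if $H$ is not one of its induced subgraphs.

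Kim and Kwon [7] showed that $C_\ell$-subdivisions have the property in all graphs exactly when $\ell\le4$. Kwon and Raymond [8] began a classification of all graphs $H$. They proved the property for three more graphs with cycles, each containing a triangle, and found several obstructions, including the following.

**Theorem 1.1 (Kwon and Raymond [8]).** *If $H$ is a forest, then $H$-subdivisions have the induced Erdős–Pósa property in all graphs if and only if each component of $H$ has at most one vertex of degree at least $3$. The property fails if $H$ has an induced cycle of length at least $5$, or a cycle $C$ and three vertices with no neighbor in $C$.*

The known counterexamples for planar $H$ are dense, so one may hope for much more in $C_4$-free graphs. Huynh and Kwon [6] proved that $C_6$-subdivisions have the property there. They ended their paper with the general problem.

**Question 1 (Huynh and Kwon [6]).** *Determine the graphs $H$ whose subdivisions have the induced Erdős–Pósa property in all graphs, and those whose subdivisions have it in $C_4$-free graphs.*

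A *pan* is a cycle together with one extra vertex that has exactly one neighbor on it. The *banner* is the pan whose cycle has length $4$. Our main result is a dichotomy for both parts of Question 1.

**Theorem 1.2.** *Let $H$ be a connected triangle-free graph that is not a tree, and let $t\ge2$. Then $H$-subdivisions have the induced Erdős–Pósa property*

1. *in $K_{t,t}$-free graphs if and only if $H$ is a cycle or a pan;*
2. *in all graphs if and only if $H$ is $C_4$ or the banner.*

The case $t=2$ is that of $C_4$-free graphs. The next two theorems apply to all $H$. The first shows that density is not the only source of counterexamples.

**Theorem 1.3.** *Let $H$ be a graph such that $H-v$ has a cycle for every vertex $v$, and let $g,\alpha,N\in\mathbb N$. There is a graph $G$ of girth at least $g$ such that no $N$ vertices hit all induced $H$-subdivisions, while every family of induced $H$-subdivisions using each vertex at most $\alpha$ times has at most $\alpha|E(H)|$ members.*

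In particular, $K_n$-subdivisions have the property only for $n\le3$. Taking $H=2K_3$ shows that vertex-disjoint induced minors of a planar graph need not satisfy an Erdős–Pósa theorem, even in graphs of large girth.

**Theorem 1.4.** *If $H$ is not a forest and $H$-subdivisions have the induced Erdős–Pósa property in all graphs, then $|V(H)|\le146$.*

With Theorem 1.1, this answers the first part of Question 1 for all but finitely many graphs.

For the positive direction, fix $\ell\ge4$. A *long hole* is an induced cycle of length at least $\ell$, and a *long pan* is an induced pan whose cycle is a long hole.

**Theorem 1.5.** *For all $\ell\ge4$ and $t\ge2$ there is a function $f$ such that every $K_{t,t}$-free graph has $k$ vertex-disjoint long pans, or at most $f(k)$ vertices hitting all long pans. For $\ell=4$ this holds in all graphs.*

Theorem 1.5 gives the positive direction of Theorem 1.2 as follows. Let $H$ be the pan with a cycle of length $\ell$. Every long pan is an $H$-subdivision, and every induced $H$-subdivision contains a long pan. For $H=C_\ell$, attach a leaf to every vertex of the host graph; this creates no induced $K_{t,t}$ and turns every long hole into a long pan. The negative direction is Proposition 4.1 together with Theorem 1.1.

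Thus Theorem 1.5 contains the qualitative statements of [6, 7], as well as Weißauer's theorem for long holes in graphs with no $K_{t,t}$ subgraph [12]. The same name has recently been used for a different property, in which the copies are pairwise non-adjacent and are hit by neighborhoods; see [3].

As in [6, 7], we prove Theorem 1.5 by studying a shortest copy and the vertices that almost dominate it. The new difficulty is that a graph may have many disjoint long holes and no pan. When no long pan lies in a small ball, we label the edges with real numbers so that the hole of every long pan is non-zero, and every non-zero cycle yields a long pan once a bounded number of vertices are added. A dimension argument then makes these added vertices disjoint.

### Paper Outline

Section 2 contains definitions and cited results. Sections 3 and 4 give the counterexamples. Section 5 treats non-zero cycles, and Section 6 applies them to graphs with no long pan in a small ball. Section 7 studies a shortest long pan, and Section 8 proves Theorem 1.5. Section 9 lists the cases that remain open.

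## 2. Basic Definitions

Graphs are finite and simple, and *disjoint* means vertex-disjoint. We write $N[X]$ for the closed neighborhood of $X$, and $N(X)=N[X]\setminus X$. The vertices of degree $3$ and $1$ in a pan are its *center* and its *pendant*.

A *feedback vertex* lies on every cycle. A graph has one if and only if its subdivisions do. Chordal graphs are closed under adding a universal vertex, adding an adjacent twin, and gluing along a clique.

We use Menger's theorem in its augmenting form. Given $m$ disjoint $A$–$T$ paths, if $m+1$ such paths exist, then they can be chosen so that their ends in $T$ include those of the given paths.

A *labelling* assigns to each edge $xy$ real numbers $\varphi(x,y)=-\varphi(y,x)$. The *value* of a walk is the sum of its labels, and a path or cycle is *non-zero* if its value is. Adding $\pi(y)-\pi(x)$ to each $\varphi(x,y)$, for some $\pi\colon V(G)\to\mathbb R$, preserves the values of cycles. In this way we can make $\varphi$ vanish on any subgraph with no non-zero cycle.

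**Theorem 2.1 (Chudnovsky et al. [2]).** *For a vertex set $A$ in a labelled graph, there are $q$ disjoint non-zero paths with both ends in $A$, or at most $2q-2$ vertices hitting all such paths.*

We use the standard notions of tangle and wall. The horizontal and vertical paths of a wall are its *rows* and *columns*.

**Theorem 2.2 (Robertson, Seymour, and Thomas [9]).** *For every $r$ there is $\theta\ge r$ with the following property. For every tangle of order $\theta$ in a graph, there is a wall with $r$ rows and $r$ columns such that no small side of a separation of order less than $r$ contains a row.*

## 3. Counterexamples of Large Girth

We start from many intersecting copies of $H$, as in [7]. To prevent the copies from being mixed, we attach vertices at finer and finer scales. This device resembles the constructions in [1, 10].

*Proof of Theorem 1.3.* Let $\Delta$ be the maximum degree of $H$. Assume $g\ge3$, and let $n>(\alpha+1)N$. For each $e\in E(H)$ and each $(\alpha+1)$-subset $S$ of $[n]$, create a vertex $x_{e,S}$.

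Take $n$ copies of $H$. In copy $i$, replace each edge $e$ by a path $P_{i,e}$ through all $x_{e,S}$ with $i\in S$. These vertices cut $P_{i,e}$ into *threads*, which we take to have length $g$ and private internal vertices. Call the resulting subdivisions $H_1,\dots,H_n$.

Choose one internal vertex of each thread as its *guard*. List the guards as $z_1,z_2,\dots$, starting with those of $H_1$, then those of $H_2$, and so on. At step $r$, where $z_r\in V(H_j)$, replace every current edge of $H_1\cup\dots\cup H_{j-1}$ by a long path. Join $z_r$ to $\Delta+1$ vertices of this path that are at distance at least $g$ along it from each other and from its ends. The edges added at $z_r$ are *spokes*. They belong to no $H_i$ and are never subdivided.

Let $G$ be the final graph. Every cycle contains a thread or a spoke, so $G$ has girth at least $g$. Each $H_i$ is induced, and each vertex lies in at most $\alpha+1$ of them. Hence no $N$ vertices hit them all.

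Let $F$ be an induced $H$-subdivision. Since $F$ has a cycle, it contains a guard. Let $z_r\in V(H_j)$ be its last guard, and let $Z$ be a cycle of $F-z_r$. We claim that $Z\subseteq H_j$.

- If $Z$ used an edge of $H_i$ with $i>j$, it would follow that thread to its guard, which comes after $z_r$.
- If $Z$ used an edge of $H_i$ with $i<j$, this edge would lie on a path created at step $r$, possibly subdivided later. The internal vertices of that path have no neighbors outside it except $z_r$ and later guards. So $Z$ would contain the whole path, and $z_r$ would have degree more than $\Delta$ in $F$.
- If $Z$ used a spoke, it would continue along an edge of some $H_i$ with $i<j$.

Therefore $F$ contains some path $P_{j,e}$. For fixed $e$, any $\alpha+1$ of these paths, with repetitions allowed, have a common vertex. The bound $\alpha|E(H)|$ follows. ∎

## 4. Counterexamples from Crossing Paths

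### 4.1. Switchboards

We force copies to meet by making them cross in a disc, as in [11]. The following graph is a variant of the triangle-wall of [8].

Draw chords with distinct ends in a disc, no three through a point. Replace each crossing by two adjacent vertices of degree $3$, so that both chords use the new edge. Subdivide every edge twice, and replace every vertex of degree $3$ by a triangle. The result is a *switchboard*, and the ends of the chords are its *ports*.

A switchboard is subcubic and $C_4$-free, and each vertex of degree $3$ lies in a triangle. Each chord gives an induced path, and each vertex lies on at most two of these paths. Non-crossing chords give disjoint paths with no edges between them.

We use two types, with the ports listed in cyclic order.

- **Type 1** has ports $p_1,\dots,p_n,q_1,\dots,q_n$ and chords $p_iq_i$. A *connection* is a $(p_i,q_i)$-path in the switchboard, for some $i$.
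- **Type 2** has ports $p_1,q_1,\dots,p_n,q_n,q'_1,\dots,q'_n,p'_1,\dots,p'_n$ and chords $p_ip'_i$ and $q_iq'_i$. A *connection* is a pair of paths in the switchboard starting at $p_i$ and $q_i$, for some $i$, of which one ends at some $p'_j$ and the other at some $q'_{j'}$.

By planarity, any two connections intersect.

Each graph below contains $n$ induced $H$-subdivisions, the $i$-th using the chords of index $i$, and no vertex lies in three of them. So every hitting set has at least $n/2$ vertices. To refute the property, it suffices to show that every induced $H$-subdivision contains a connection.

### 4.2. Triangle-free graphs

**Proposition 4.1.** *Let $H$ be connected and triangle-free, and not a tree, a cycle, or a pan. Then $H$-subdivisions do not have the induced Erdős–Pósa property in $C_4$-free graphs.*

*Proof.* By Theorem 1.3, we may assume that $H$ has a feedback vertex. The *core* of a graph is obtained by repeatedly deleting leaves. A *node* is a core vertex of degree at least $3$ in the whole graph. The nodes cut the core into *links*, and a link with equal ends is a *loop*. Subdividing preserves this structure and can only lengthen links.

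**The construction.** In each case below we choose a subtree $R$ of $H$ and two core edges $e,e'$ leaving $R$. Subdivide each edge outside $R$ five times. Starting along $e$, follow the core until reaching $R$ or a node, and do the same for $e'$. One of the following will hold.

- The two paths coincide. Then delete the interior of this path, and use a switchboard of type 1.
- Both end at nodes outside $R$. Then delete the first internal vertex of each, call their second internal vertices $x$ and $x'$, and use type 2.

Take $n$ copies of the resulting graph, indicated by subscripts. Join $p_i$ and $q_i$ to the ends of $e$ and $e'$ in $R_i$, respectively. In type 2, also add the edges $p'_ix_i$ and $q'_ix'_i$.

For each vertex $u$ outside $R$, make its copies a clique, the *bag* of $u$. Add all edges between the bags of adjacent vertices. Edges at the copies of $R$ are added case by case. No induced $C_4$ meets the switchboard, so $C_4$-freeness only needs checking outside it.

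**Its induced subdivisions.** Let $F$ be an induced $H$-subdivision. As $F$ is triangle-free, it has no node in the switchboard. In every case, the bags of each tree hanging from the core lie in a chordal graph attached to the rest along a clique. Hence they avoid the core of $F$.

If $u\notin V(R)$ has degree at most $2$, then the neighborhood of each copy of $u$ is covered by two cliques. Otherwise the copies of $u$ are twins. So the bag of $u$ contains at most one node of $F$, and only if $u$ is a node. Its degree and its number of core edges are at most those of $u$.

In Cases 1–4 we show that $F$ meets only one copy $R_i$ of $R$. The nodes of $F$ are then copies of distinct nodes of $H$, each with at most as many core edges as the original. Since $F$ is an $H$-subdivision, equality holds throughout. So the core of $F$ follows every link that we did not cut. It enters the switchboard exactly at $p_i$ and $q_i$ and, in type 2, at one $p'_j$ and one $q'_{j'}$. Thus $F$ contains a connection, unless the type is 2 and $F$ has a *new link* through $p_i$ and $q_i$.

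**Case 1.** *Some node $v$ has degree at least $4$.*

Let $R=\{v\}$, and choose $e,e'$ on a common loop if possible. Treat the copies of $v$ as a bag too. Outside the switchboard we have only added twins to a graph of girth at least $5$, so there is no induced $C_4$.

Counting nodes of degree at least $4$, some $v_i$ has degree at least $4$ in $F$. It therefore has a neighbor in another bag. This neighbor is adjacent to all copies of $v$, so $v_i$ is the only one in $F$. A new link would give $F$ more loops than $H$.

From now on, all nodes have degree $3$. As $H$ has a feedback vertex, its core is a cycle or a *theta*, that is, three internally disjoint paths with the same ends.

**Case 2.** *Two nodes $u,v$ are adjacent.*

Let $R$ be the edge $uv$, with $e$ at $u$ and $e'$ at $v$. If possible, choose $u,v$ joined by a second link, and choose $e,e'$ on it. Let $y$ and $y'$ be the remaining neighbors of $u$ and $v$ after subdividing.

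Make all copies of $u$ and $v$ a clique $K$. Join $y_i$ and $y'_i$ to $u_j$ and $v_j$ for all $j>i$. The neighborhoods of the vertices of $K$ in the bag of $y$ are nested, and likewise for $y'$. So there is no induced $C_4$.

Now $K$ contains two nodes of $F$. Each has a neighbor in one of these two bags that is not adjacent to the other node. By nestedness, one node has more neighbors in the bag of $y$, and the other has more in the bag of $y'$. These two numbers are $(j,j-1)$ for $u_j$ and $(j-1,j)$ for $v_j$. Hence $F\cap K=\{u_i,v_i\}$ for some $i$. A new link would join adjacent nodes a second time, contrary to the choice of $u,v$.

**Case 3.** *No two nodes are adjacent, and the core is a theta with ends $u,v$.*

Use the construction of Case 1 at $v$. The copies of $v$ contain at most one node of $F$, so the bag of $u$ contains a node with three core edges. The core of $F$ then follows the uncut path of the theta to a vertex adjacent to all copies of $v$. So $F$ contains only one of them. A new link would be a loop, and $H$ has none.

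**Case 4.** *The core is a cycle with at least two nodes, no two of them adjacent.*

Let $P$ be a shortest link, with ends $u,v$, and let $z$ be an internal vertex of $P$. Let $R$ consist of $P$ and the trees hanging at $u$ and $v$. Join $z_j$ to all of $R_i$ whenever $i\ne j$. The copies of $R$ then induce a chordal graph, glued together along the clique $K=\{z_1,\dots,z_n\}$.

At least two nodes of $F$ lie in copies of $R$, and at most one lies in $K$. So some node lies in $R_i-z_i$. For $j\ne i$, the vertex $z_j$ is adjacent to this node and to all its other neighbors except a port. Hence $z_j\notin V(F)$.

Each component of $R_i-z_i$ is attached to at most one port. So the cycle of $F$ meets $R_i$ in a subpath of $P_i$ through $z_i$. By the previous argument, $z_i\in V(F)$ rules out nodes in other copies of $R$. Thus this subpath contains two nodes. As $P$ is a shortest link, they are $u_i$ and $v_i$, and $z_i$ has degree $2$ in $F$. So $F$ meets no other copy of $R$. A new link would close a cycle with two nodes, whereas in type 2 there are at least three.

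**Case 5.** *The core is a cycle with one node $v$.*

Let $T$ be the component outside the cycle. It has at least two vertices, since $H$ is not a pan. Let $R$ consist of $T$, $v$, and a neighbor $u$ of $v$ on the cycle. Make all copies of $u$ and $v$ a clique $K$, and join $T_i$ completely to $K\setminus\{u_i,v_i\}$. Again the copies of $R$ induce a chordal graph.

The cycle of $F$ avoids every $T_i$ and contains a node. So it consists of two vertices $w,w'\in K$ and a switchboard path between their ports. A vertex of $F$ at distance $2$ from the cycle lies in some $T_i$ and is adjacent to neither $w$ nor $w'$. Hence $\{w,w'\}=\{u_i,v_i\}$, and $F$ contains a connection. ∎

### 4.3. Graphs of large degree

*Proof of Theorem 1.4.* By Theorems 1.1 and 1.3, $H$ has a feedback vertex, its induced cycles have length at most $4$, and at most two vertices have no neighbor on any given cycle. Hence $|V(H)|\le4\Delta-2$, where $\Delta$ is the maximum degree. Suppose that $\Delta\ge38$.

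In each case we choose a subdivision $H'$ of $H$, an edge $e$ on a cycle of $H'$, and a set $J\subseteq V(H')$. Take copies $X_1,\dots,X_n$ of $H'-e$ and a switchboard of type 1. Join one end of $e$ in $X_i$ to $p_i$ and the other to $q_i$. Add all edges between $J_i$ and $J_j$ for $i\ne j$.

Let $F$ be an induced $H$-subdivision, and let $F_0=V(F)\cap\bigcup_iJ_i$. As $F$ has no $K_4$ or $K_{3,3}$ subgraph,

$(*)$ if $|F_0|\ge7$, then some $J_i$ contains all but at most two vertices of $F_0$.

**Case 1.** *Two vertices $v,w$ have at least $\Delta-11$ common neighbors.*

Let $Y$ be the set of these neighbors, so $|Y|\ge27$. One of $v,w$ is a feedback vertex. Hence $Y$ is stable, and every vertex other than $v,w$ has at most one neighbor in $Y$. Any three vertices outside $N[\{v,w\}]$ would have no neighbor on some cycle $vywy'$. So at most $24$ vertices lie outside $Y\cup\{v,w\}$.

It follows that all vertices other than $v,w$ have degree at most $26$, and that some three vertices $y,y',y''\in Y$ have degree $2$. Take $H'=H$, $e=vy$, and $J=\{v,w,y',y''\}$. By $(*)$, $|F_0|\le6$.

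Let $\kappa\ge27$ be the maximum number of internally disjoint $(v,w)$-paths in $H$. Two vertices of $F$ are joined by $\kappa$ such paths. By their degrees, each is a copy of $v$ or $w$. Vertices of $F_0$ in different copies are joined by at most seven such paths, so the two vertices are $v_i$ and $w_i$ for some $i$.

The other vertices of $F_0$ are common neighbors of $v_i$ and $w_i$. They form a stable set, so there are at most two of them. At most $\kappa-3$ of the paths lie in $X_i-\{y_i,y'_i,y''_i\}$. Some remaining path has no internal vertex in $F_0$, and it contains a connection.

Suppose from now on that Case 1 does not apply. Then every vertex $v$ of degree $\Delta$ is a feedback vertex. Indeed, otherwise take an induced cycle $C$ avoiding $v$ and a feedback vertex $z\in V(C)$. Each vertex of $C-z$ has at most two common neighbors with $v$, so $z$ has at least $\Delta-8$.

**Case 2.** *Two vertices have degree at least $\Delta-3$.*

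Take $H'=H$, $J=V(H)$, and any edge $e$ on a cycle. If $F_0$ meets two copies, then $|F_0|\le\Delta+2$ by $(*)$. Two vertices of $F$ each have at least $\Delta-4$ neighbors in $F_0$, so they have at least $\Delta-10$ common neighbors. This puts $H$ in Case 1.

Hence $F_0$ lies in one copy $X_i$. It contains a feedback vertex of $F$, so no cycle of $F$ lies in the switchboard. The cycle space of $X_i$ has smaller dimension than that of $F$, so $F$ contains a connection.

**Case 3.** *Exactly one vertex $v$ has degree at least $\Delta-3$.*

Obtain $H'$ by subdividing each edge at $v$ once. Let $C$ be a cycle of $H'$, and let $a,a'$ be the neighbors of $v$ on $C$. Take $e\in E(C-v)$ and $J=N[v]\setminus\{a,a'\}$.

The vertex $z$ of degree $\Delta$ in $F$ lies in $F_0$ and has at most two neighbors outside $F_0$. Take $J_i$ as in $(*)$. A vertex of $F_0$ outside $J_i\setminus\{v_i\}$ has degree at least $\Delta-3$, so it is $z$. As $|J_i\setminus\{v_i\}|=\Delta-2$, we get $z=v_j$ for some $j$, with neighbors $a_j$, $a'_j$, and all of $J_i\setminus\{v_i\}$.

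Let $\gamma$ be the number of components of $H'-v$ that contain a neighbor of $v$. The same number of components of $F-z$ contain a neighbor of $z$. The $\gamma-1$ components other than that of $C-v$, taken in $X_i$, account for at least $\gamma-1$ of these. Therefore $a_j$ and $a'_j$ are joined in $F-z$. For each $m$, every component of $X_m-v_m$ is attached to at most one port. So this path contains a connection. ∎

## 5. Non-zero Cycles

The next lemma is an oriented version of a theorem of Wollan [13]. Its proof uses the methods of [5, 13].

**Lemma 5.1.** *There is a function $g$ such that every labelled graph has $k$ disjoint non-zero cycles, or at most $g(k)$ vertices hitting all non-zero cycles.*

*Proof.* We use induction, with $g(1)=0$. Choose $q$ large in terms of $k$, then $r$ large in terms of $q$, and take $\theta$ from Theorem 2.2. Let $g(k)=2g(k-1)+3\theta$, and suppose that neither outcome holds in $G$.

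Exactly one side of each separation of order less than $\theta$ contains a non-zero cycle. If neither did, the separator would be a hitting set. If both did, we could apply induction to each side minus the separator. Calling the other side small defines a tangle, since no three separators form a hitting set.

Take a wall for this tangle. Among $k$ disjoint large subwalls, one has no non-zero cycle. Call it $W$, and make the labelling vanish on $W$. Let $A$ contain one vertex from each column of $W$, on the middle row. If at most $2q$ vertices are deleted from $W$, the untouched rows and columns lie in one *main component*, which meets $A$.

**Finding non-zero paths.** Suppose a set $X$ of at most $2q-2$ vertices hits all non-zero paths with ends in $A$. Take a non-zero cycle $Z$ in $G-X$. Two disjoint $Z$–$A$ paths in $G-X$ would give such a non-zero path. So some separation of order less than $2q$ has $Z$ on one side and $A$ on the other. The side containing $A$ is small. But it contains a column of the original wall avoiding the separator, and hence a row, a contradiction.

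By Theorem 2.1, there are $q$ disjoint non-zero paths with ends in $A$. Choose them with as few edges outside $W$ as possible. Each consists of a *middle*, whose first and last edges are outside $W$, and two *tails* in $W$. Let $T$ be the set of vertices of $W$ on the middles.

There are no $2q+1$ disjoint $A$–$T$ paths in $W$. Otherwise we could choose them to reach both ends of every middle and one more vertex $x$. Then $x$ splits a middle into two parts, each with an edge outside $W$. Keeping a non-zero part contradicts our choice. So a set $\Sigma$ consisting of one vertex from each tail separates $A$ from $T$ in $W$.

**Moving their ends to a band.** Let $U$ consist of $2k$ consecutive rows and the parts of the columns between them, chosen disjoint from $\Sigma$. Let $\Sigma'$ be a smallest set separating $\Sigma$ from $U$ in $W$.

If a tail avoids $\Sigma'$, its end $a\in A$ is outside the main component of $W-\Sigma'$. Then $\Sigma'$ meets the column of $a$ both above and below $a$. Hence $2q\le\frac32|\Sigma'|$, and there are at least $4q/3$ disjoint $\Sigma$–$U$ paths in $W$.

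Apart from their first vertices, these paths lie in the main component of $W-\Sigma$. That component avoids $T$ and the parts of the tails between $T$ and $\Sigma$. So at least $q/3$ middles extend to disjoint non-zero paths that meet $U$ exactly in their ends. Call these paths *handles*. Their ends are top or bottom ends of columns of $U$.

**Closing the handles.** At least a third of the handles use pairwise disjoint sets of columns. Fewer than $k$ of these have both ends in one column, since such a handle closes to a non-zero cycle. Orient the others from left to right.

By Ramsey's theorem we can find $2k$ of them with the following properties. Their values have the same sign. Their left ends lie on one row, and so do their right ends. The intervals of columns that they span are pairwise disjoint, pairwise nested, or pairwise crossing.

Disjoint intervals give disjoint non-zero cycles directly. Otherwise all left ends precede all right ends. Using one row for each path, link the right ends to the left ends disjointly in $U$, preserving or reversing their order. Each resulting cycle traverses one or two handles, all from left to right. This gives $k$ disjoint non-zero cycles. ∎

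## 6. Graphs Without Local Pans

For the rest of the paper, fix $\ell\ge4$. A long pan of $G$ is *local* if its vertices are pairwise at distance at most $4\ell$ in $G$. If $G$ has no local pan, then neither do its induced subgraphs.

### 6.1. Certificates

Suppose $M=\{a,y_1,\dots,y_h\}$ induces the path $y_1\cdots y_h$ and the isolated vertex $a$. A *pivot* is a vertex outside $M$ whose neighbors in $M$ are exactly $a$ and $y_1$. Note that a hole meeting $N[M]$ in exactly one vertex forms an induced pan with some vertex of $M$.

**Lemma 6.1.** *Let $v$ be a pivot, and let $w\in N(M)$ not be a pivot. Let $P$ be a $(v,w)$-path of length at least $3$ whose interior avoids $N[M]$ and whose only possible chord is $vw$. Then $V(P)\cup M$ contains an induced pan whose cycle contains $P$.*

*Proof.* Some $y\in M$ is adjacent to exactly one of $v,w$. If $vw$ is an edge, close $P$ with it, and take $y$ as the pendant. If not, and $w$ is adjacent to $a$, close $P$ through $a$, and again take $y$. Otherwise, let $y_j$ be the first neighbor of $w$ on the path. Close $P$ through $y_1\cdots y_j$, and take $a$. ∎

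Let $b=2\ell+8$. A *certificate* for a cycle $Z$ is a set $Y$ of at most $b$ vertices such that $V(Z)\cup Y$ contains a long pan.

**Lemma 6.2.** *If $G$ has no local pan, then it has a labelling in which the hole of every long pan is non-zero and every non-zero cycle has a certificate.*

*Proof.* It suffices to find, for each long pan $F$, an integer labelling in which the hole of $F$ is non-zero and every non-zero cycle has a certificate. We can then add these labellings with coefficients that are linearly independent over $\mathbb Q$.

Let $F$ have center $v$, pendant $a$, and hole $vy_1y_2\cdots$. Let $M=\{a,y_1,\dots,y_\ell\}$, and let $B$ be the set of vertices at distance at most $\ell$ from $M$. Then $B$ contains no long pan. Let $\Lambda$ be the union of the components of $G[B\setminus N[M]]$ that contain a neighbor of a pivot. Give label $1$ to each edge directed from $\Lambda$ to $N(M)$, and label $0$ to all edges not between these sets.

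The vertex $y_{\ell+1}$ has no neighbor in $\Lambda$. Otherwise a shortest path from it to a pivot, with interior in $\Lambda$, would form a long pan in $B$ together with $M$. So the hole of $F$ has exactly one edge between $\Lambda$ and $N(M)$, namely at $v$, and it is non-zero.

Let $Z$ be a non-zero cycle, and let $S$ be the set of vertices at distance exactly $2$ from $M$. Some component of $Z-N[M]$ is a path from $S\cap\Lambda$ to $S\setminus\Lambda$. Let $E=e_0\cdots e_m$ be a shortest path in $G-N[M]$ from $S\cap\Lambda$ to $S\setminus\Lambda$ with interior in $V(Z)$. It is induced, and its interior avoids $S$.

Every path in $G-N[M]$ from $e_m$ to $\Lambda$ leaves $B$, and so has length at least $\ell$. Any hole containing such a path is long.

Choose neighbors $w_0,w\in N(M)$ of $e_0$ and $e_m$, respectively, with $w_0=w$ if possible. As $e_m\notin\Lambda$, no pivot is adjacent to $e_m$. Let $T=u_0\cdots u_p$ be a shortest path in $\Lambda$ from $u_0=e_0$ to a vertex adjacent to a pivot, and let $v'$ be such a pivot. Let $T'$ consist of the vertices $u_j$ with $j\le\ell+2$.

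**Case 1.** *$T'=T$, or $w$ has a neighbor in $T'$.*

In the graph induced by $E\cup T'$, take a shortest path $Q$ from $e_m$ to another vertex adjacent to $w$ or $v'$. Its last vertex lies in $\Lambda$. If that vertex is adjacent to $w$, then $Q$ and $w$ form a long hole meeting $N[M]$ once. Otherwise, apply Lemma 6.1 to $wQv'$. Either way, $M\cup V(T')\cup\{e_m,w,v'\}$ is a certificate.

**Case 2.** *$p>\ell+2$, and $w$ has no neighbor in $T'$.*

Now $w_0$ is not a pivot and is not adjacent to $e_m$. We claim that $w_0$ has a neighbor $u_j$ with $3\le j\le\ell+2$. Otherwise, follow $T$ from the last neighbor of $w_0$ in $T'$. If we reach another neighbor of $w_0$, we get a long hole meeting $N[M]$ once. If not, we continue to $v'$ and apply Lemma 6.1. Both give a long pan in $B$, which proves the claim.

Since $e_1\in\Lambda$ and $T$ is shortest, $u_j$ is adjacent to neither $e_0$ nor $e_1$. Since $u_j\in S\cap\Lambda$ and $E$ is shortest, $u_j$ has no other neighbor on $E$ either. Also, the pivot $v$ has no neighbor in $E\cup T'$.

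Close $w_0Ew$ with a shortest $(w,w_0)$-path whose interior lies in $M\cup\{v\}$. This gives a long hole on which $w_0$ is the only neighbor of $u_j$. So $M\cup V(T')\cup\{e_m,w,w_0,v\}$ is a certificate. ∎

### 6.2. Disjoint certificates

**Proposition 6.3.** *There is a function $f_0$ such that every graph without a local pan has $k$ disjoint long pans, or at most $f_0(k)$ vertices hitting all long pans.*

*Proof.* We use induction, with $f_0(1)=0$. Put
$$s=b+f_0(k-1),\quad N=2(s+1)(b+3),\quad n=N^2,\quad r=(2b+1)k,\quad q=nrb.$$
Suppose $G$ has no $k$ disjoint long pans, but every hitting set is sufficiently large. By Lemmas 5.1 and 6.2, whenever $|X|\le q(s+1)$, the labelling of $G-X$ given by Lemma 6.2 has $q(s+1)+r$ disjoint non-zero cycles.

First take disjoint cycles $B_1,\dots,B_q$ that have certificates. By induction, for each $i$ there is a set of at most $s$ vertices hitting all long pans of $G-V(B_i)$. Let $X_0$ be the union of these sets.

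For $j=1,\dots,n$, let $\varphi_j$ be the labelling of $G-X_{j-1}$, and let $\mathcal Z_j$ be a family of $q(s+1)+r$ disjoint $\varphi_j$-non-zero cycles. Choose a maximal subfamily with pairwise disjoint certificates. Add these certificates to $X_{j-1}$ to obtain $X_j$.

This subfamily has fewer than $r$ members. Indeed, join two members if the certificate of one meets the other. The resulting graph has an orientation with out-degree at most $b$, so it is $(2b+1)$-colorable. A stable set of size $k$ would give $k$ disjoint long pans.

Thus $X=X_n$ has size at most $q(s+1)$. Choose $Z_j\in\mathcal Z_j$ avoiding $X$ and outside the chosen subfamily. By maximality, $Z_j$ has no certificate avoiding $X_j$. Hence $\varphi_j(Z_j)\ne0$, while $\varphi_{j'}(Z_j)=0$ for $j'>j$. So $\varphi_1,\dots,\varphi_n$ are linearly independent on the real cycle space of $G-X$.

At least half of the $B_i$ have at most $2(s+1)$ vertices in $X$. Select $b+3$ of these, and cover their vertices outside $X$ by at most $N$ disjoint subpaths, called *pieces*.

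A cycle of $G-X$ meeting at most two pieces is zero for every $\varphi_j$. Otherwise it has a certificate avoiding $X_0$. The cycle and its certificate would then both avoid some selected $B_i$, contrary to the choice of $X_0$.

Contract each piece to a *terminal*, keeping loops and parallel edges. This preserves the cycle space. For each pair of terminals joined by a path with no other terminal, fix one such path. Any other such path differs from the fixed one by a sum of cycles through at most two terminals. Modulo these cycles, every cycle is therefore a combination of the fixed paths. So the $\varphi_j$ span a space of dimension at most $\binom N2<n$, a contradiction. ∎

## 7. Structure Relative to a Shortest Pan

A vertex outside a long hole $C$ is *dense* on $C$ if it has a neighbor among every $\ell-3$ consecutive vertices of $C$. Dense vertices correspond to the almost $C$-dominating vertices of [6]. A *shortest* long pan is one with the fewest vertices.

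**Lemma 7.1.** *There is $\rho=\rho(\ell)$ with the following property. Let $F$ be a shortest long pan of $G$, with hole $C$, and let $D$ be the set of vertices dense on $C$. Then vertices of $F$ at distance at most $8\ell$ in $G-D$ are at distance at most $\rho$ in $F$.*

*Proof.* A vertex $x\notin V(C)\cup D$ has at most four neighbors on $C$. Otherwise $x$ forms a long hole with an arc between two of its consecutive neighbors. One of its other neighbors is adjacent to neither end of this arc, which gives a shorter long pan.

Let $r=8\ell$, and let $v$ and $a$ be the center and pendant of $F$. It suffices to consider a path of length at most $r$ with ends in $F$ whose interior $Q$ is nonempty and avoids $V(F)\cup D$.

Mark $v$ and the at most $4r$ neighbors of $Q$ on $C$. A *gap* is a maximal unmarked arc with at least $r+\ell$ vertices. If there is at most one gap, all marks lie on an arc of bounded length, and we are done.

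Otherwise, write $C$ as four consecutive arcs $\Gamma_1,I,\Gamma_2,W$, from left to right, where $\Gamma_1$ and $\Gamma_2$ are the gaps nearest to $v\in I$ on either side. The ends of $W$ have neighbors in $Q$. If $Q$ has no neighbor in $I\cup\{a\}$, then $|W|\le r+2$, since otherwise we could shorten $F$ through $Q$. Again we are done.

So take a minimal subpath $Q'$ of $Q$ from a vertex with a neighbor in $W$ to a vertex $w$ with a neighbor in $I\cup\{a\}$. Each end of $W$ is joined to $w$ by an induced path in $W\cup Q'$. Only $w$ on this path has neighbors in $I\cup\{a\}$. We use these paths to close the holes below.

Let $y_1\cdots y_h$ be the arc to the right of $v$ that ends at the first vertex of $\Gamma_2$, and let $M=\{a,y_1,\dots,y_h\}$.

- If $w$ is a pivot, close the path $wy_1y_2\cdots$ through $\Gamma_2$. Take $a$ as the pendant.
- If $w\notin N(M)$, go from $w$ to its rightmost neighbor in $I$, and continue through $v$ and $\Gamma_2$. Again take $a$ as the pendant.
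- Otherwise, if $w$ has a neighbor in $I$ to the left of $v$, go to the leftmost one and continue through $\Gamma_1$. This hole meets $N[M]$ only in $w$. If $w$ has no such neighbor, apply Lemma 6.1 to the path from $v$ through $\Gamma_1$ to $w$.

In each case we obtain an induced pan in $F\cup Q$ whose hole contains one of $\Gamma_1,\Gamma_2$ and which uses at most one vertex of the other. It is long and shorter than $F$, a contradiction. ∎

Let $\mathcal G$ be the class of $K_{t,t}$-free graphs, or the class of all graphs if $\ell=4$.

**Lemma 7.2.** *Suppose Theorem 1.5 holds for $k-1$. Then there is a constant $c$ with the following property. If $G\in\mathcal G$ has no $k$ disjoint long pans, and $F,C,D$ are as in Lemma 7.1, then there is a set $S$ of at most $c$ vertices, including the pendant of $F$, such that every long pan of $G-S$ meets both $C$ and $D$.*

*Proof.* Let $S_0$ consist of the pendant of $F$ and at most $f(k-1)$ vertices hitting the long pans of $G-V(F)$. Every long pan of $G-S_0$ meets $C$.

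In $G'=G-S_0-D$, take a maximal family of disjoint local pans, and choose a vertex of $C$ in each. Every local pan of $G'$ has a vertex of $C$ at distance at most $8\ell$ in $G'$ from a chosen vertex. By Lemma 7.1, deleting at most $k(2\rho+1)$ vertices leaves no local pan. Now apply Proposition 6.3. ∎

**Lemma 7.3.** *There is a constant $\delta$ with the following property. Let $G\in\mathcal G$ be a graph all of whose long pans are sufficiently large, and let $F,F'$ be intersecting long pans. Then at most $\delta$ vertices of $F'$ are dense on the hole $C$ of $F$.*

*Proof.* Suppose $G$ is $K_{t,t}$-free, and let $A$ be a stable set of $\ell t$ dense vertices. Among any $\ell-3$ consecutive vertices of $C$, one has at least $t$ neighbors in $A$. As $C$ is large, some $t$ pairwise non-adjacent vertices of $C$ have $t$ common neighbors in $A$, a contradiction. Since $F'$ is $3$-colorable, $\delta=3\ell t$ suffices.

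Now let $\ell=4$, so dense vertices are adjacent to all of $C$. If $F'$ meets $C$, it contains at most three of them. Otherwise $F'$ contains the pendant $a$ of $F$. The dense vertices not adjacent to $a$ form a clique, since $G$ has no induced banner. So $F'$ contains at most five dense vertices. ∎

## 8. Hitting Long Pans

*Proof of Theorem 1.5.* We use induction on $k$, with $f(1)=0$. Let $G\in\mathcal G$ have no $k$ disjoint long pans. Take $\rho,c,\delta$ from Section 7, and put
$$\sigma=(c+\delta)(2\ell+2)+2\rho+2.$$
Choose $n$ large in terms of these constants, and then $L$ large in terms of $n$. Below, *bounded* means bounded independently of $L$ and $G$. Note that a ball of radius $s$ in a pan has at most $2s+2$ vertices.

After deleting at most $kL$ vertices, we may assume that every long pan has more than $L$ vertices. Suppose for a contradiction that no $L$ vertices hit all long pans.

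We construct bounded sets $X_1,\dots,X_n$ and a shortest long pan $F_m$ of each $G-X_m$. Let $C_m$ be its hole, let $D_m$ be the set of vertices of $G-X_m$ dense on $C_m$, and let $S_m$ be given by Lemma 7.2 in $G-X_m$.

**Claim.** *The choices can be made so that the following hold for each $m$.*

1. *$X_i\cup S_i\subseteq X_m$ for $i<m$. In particular, $F_m$ meets both $C_i$ and $D_i$.*
2. *$V(F_i\cap F_j)\subseteq X_m$ for $i<j<m$. In particular, no vertex lies in three of the pans.*
3. *For all but at most $c$ indices $i<m$, each component of $C_i-X_m$ has at least $\ell$ vertices.*
4. *Some vertex $d_m\in V(F_m)$ lies in $D_i$ for at least $(m-1)/\sigma$ indices $i<m$.*

*Subproof.* Start with $X_1=\emptyset$, and suppose the first $m-1$ steps are done.

We first show that $F_i\cap F_j$ is bounded for $i<j<m$. It lies in $C_i$. Fix $d\in V(F_j)\cap D_i$. By Lemma 7.3, only a bounded number of vertices of $C_i$ are within distance $\ell$ along $C_i$ of $X_j\cup D_j$. Every other vertex of $F_j\cap C_i$ is within distance $\ell$ of $d$ in $G-X_j-D_j$. By Lemma 7.1, it is within distance $\rho$ of $d$ in $F_j$.

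Let $X$ consist of $X_{m-1}\cup S_{m-1}$ and all these intersections. Then add to $X$ every component of each $C_i-X$ that has fewer than $\ell$ vertices. The holes are disjoint outside $X$, so $X$ now satisfies (3) with no exceptions.

Let $F$ be a shortest long pan of $G-X$, with associated sets $D$ and $S$. Let $F'$ be a shortest long pan of $G-X-S$, with associated set $D'$. Both $(X,F)$ and $(X\cup S,F')$ satisfy (1)–(3). We show that one of them satisfies (4).

Choose $h\in V(F')\cap D$. For each $i<m$, choose $u_i\in V(F)\cap D_i$ and $u'_i\in V(F')\cap D_i$. Call a vertex of $F$ *blocked* if it is within distance $\ell$ in $F$ of $S\cup D'$. At most $(c+\delta)(2\ell+2)$ vertices are blocked.

Suppose $u_i$ is not blocked. Then it is within distance $\ell$ of $h$ in $G'=G-X-S-D'$. Since $L$ is large, $C_i$ has $\ell-3$ consecutive vertices in $G'$, and both $u_i$ and $u'_i$ have neighbors among them. Thus $u'_i$ is within distance $2\ell$ of $h$ in $G'$, and so within distance $\rho$ of $h$ in $F'$.

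Hence at most $\sigma$ vertices of $F\cup F'$ meet all of $D_1,\dots,D_{m-1}$. One of them can serve as $d_m$. ∎

For $i<m$, choose $x_{im}\in V(C_i\cap F_m)$. By (2), these vertices are distinct. Call $(i,m)$ *reversed* if some $h_{im}\in V(C_i)\cap D_m$ is within distance $\ell$ of $x_{im}$ along $C_i$.

Suppose that $d_m\in D_i$, that $i$ is not an exception in (3), and that $(i,m)$ is not reversed. Then $x_{im}$ lies in an arc of $C_i$ with $\ell-3$ vertices that avoids $X_m\cup D_m$. This arc contains a neighbor of $d_m$. By Lemma 7.1, $x_{im}$ is within distance $\rho$ of $d_m$ in $F_m$. For each $m$, this happens for at most $2\rho+2$ indices $i$.

By (4) and averaging, there is an index $i$ for which the set $J=\{m:(i,m)\text{ is reversed}\}$ satisfies
$$|J|\ge\frac{n-1}{2\sigma}-c-2\rho-2.$$

Consider pairs $m<m'$ in $J$. By Lemma 7.3, for at most $|J|\delta(2\ell+2)$ of them is $x_{mm'}$ within distance $\ell$ of $D_i$ in $F_m$ or in $F_{m'}$.

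For every other pair, $h_{im}$ and $h_{im'}$ are both within distance $\ell$ of $x_{mm'}$ in $G-X_i-D_i$, because they are dense on $C_m$ and $C_{m'}$, respectively. By Lemma 7.1, they are within distance $\rho$ of each other in $F_i$. So $x_{im}$ and $x_{im'}$ are within distance $\rho+2\ell$ in $F_i$. Therefore
$$\binom{|J|}2\le|J|\big(\delta(2\ell+2)+2\rho+4\ell+2\big),$$
which is false for large $n$. ∎

## 9. Open Problems

The first part of Question 1 remains open only for finitely many graphs, each with a feedback vertex. The house and the triangle with two or three pendant vertices at distinct corners are natural cases to try next.

In $C_4$-free graphs, our results leave open the graphs with a feedback vertex that are disconnected or contain a triangle. They also say nothing about forests. The counterexamples for forests in [8] contain induced $4$-cycles, so they do not seem to settle this case, despite the closing remark of [6].

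**Question 2.** *For which trees $H$ do $H$-subdivisions have the induced Erdős–Pósa property in $C_4$-free graphs?*

Finally, the function in Theorem 1.5 is far larger than the polynomial bounds of [6, 7].

**Question 3.** *For fixed $\ell$ and $t$, does Theorem 1.5 hold with $f(k)=\mathcal O(k\log k)$?*
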